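\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Irr}{{\mathrm {Irr}}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bO}{\mathbf{O}}

\begin{document}

\title[An elementary bound for groups with a large character degree]
{An elementary proof of the optimal bound for groups with a large
character degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Hung, Lewis, and Schaeffer Fry states that if a finite
group $G$ of order $d(d+e)$, with $e>1$, has an irreducible character
of degree $d$, then $|G|\leq e^4-e^3$. We give a short proof that uses
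only textbook results. In particular, it is independent of the
classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a finite group $G$ has a complex irreducible character
$\chi$ of degree $d$. The quotient $|G|/d$ is an integer no smaller
than $d$, so that $|G|=d(d+e)$ for an integer $e\geq 0$. The squares
of the degrees of the remaining irreducible characters add up to $de$.
Thus $e$ measures how much room $\chi$ leaves for them.

Only the trivial group has $e=0$. By work of Y.~Berkovich
\cite{Berkovich}, the groups with $e=1$ are the group of order $2$ and
the $2$-transitive Frobenius groups, and their orders are unbounded.
N.~Snyder \cite{Snyder} discovered that each $e>1$ allows only
finitely many groups. I.\,M.~Isaacs \cite{Isaacs2} obtained a bound of
the form $|G|\leq Be^6$, using a theorem of M.~Larsen, G.~Malle, and
P.\,H.~Tiep \cite{LMT} on simple groups. He also exhibited a group of
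order $e^4-e^3$ with $d=e^2-e$ for each prime power $e$. C.~Durfee and
S.~Jensen \cite{DJ} proved $|G|\leq e^6-e^4$ without the
classification of finite simple groups. M.\,L.~Lewis \cite{Lewis}
reached $e^4-e^3$ for groups with a nontrivial abelian normal
subgroup, and N.\,N.~Hung, Lewis, and A.\,A.~Schaeffer Fry \cite{HLS}
settled the remaining groups. The outcome is the following theorem, of
which this paper gives a new proof.

\begin{theorem}[{\cite[Theorem~1.1]{HLS}}]\label{thm:main}
If a finite group $G$ has an irreducible character of degree $d$ and
$|G|=d(d+e)$ with $e>1$, then $|G|\leq e^4-e^3$.
\end{theorem}

The only previous proof known to us is the combination of \cite{DJ},
\cite{Lewis}, and \cite{HLS}, and it uses the classification twice.
The argument of \cite{Lewis} involves Zsigmondy primes, the structure
of Frobenius complements, automorphisms of Suzuki $2$-groups, and a
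classification-dependent theorem of S.\,M.~Gagola, Jr. \cite{Gagola}.
That of \cite{HLS} estimates character degrees in each family of
simple groups, by means of Lusztig's theory and computer checks among
other tools. We replace both arguments and assume no result from
either paper.

Since $(e^2-e)(e^2-e+e)=e^4-e^3$, the task is to show that
$d\leq e^2-e$. We do so in the following more precise form.

\begin{theorem}\label{thm:precise}
Let $\chi$ be a non-principal irreducible character of $G$ of degree
$d$, and suppose that $|G|=d(d+e)$ with $e>1$. Then at least one of
the following holds.
\begin{enumerate}[\upshape(i)]
\item $d<e^2-e$.
\item $\chi$ vanishes outside a normal subgroup $N$ whose
non-identity elements form a single class of $G$. Moreover,
$d=e(|N|-1)$ and $|N|$ divides $e$.
\end{enumerate}
\end{theorem}

The same method recovers the strict inequality of
\cite[Theorem~1.2]{HLS}.

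\begin{corollary}\label{cor:nonabelian}
If some minimal normal subgroup of $G$ is non-abelian, then
$|G|<e^4-e^3$ for every choice of $\chi$.
\end{corollary}

The finer estimates in \cite[Theorems~1.3 and~1.4]{HLS} are not needed
here, and we do not reprove them.

The proof has two steps. Following Durfee and Jensen, say that $\chi$
\emph{dominates} $\psi\in\Irr(G)$ if $\psi\chi=\psi(1)\chi$. They
showed that $\chi$ dominates all the other irreducible characters when
$d\geq e^2$, and already when $d\geq e^2-e$ if $G$ has a nontrivial
abelian normal subgroup; see \cite[Corollary~3.4 and Theorem~5.2]{DJ}
and \cite[\S2]{Lewis}. The plan of studying the products $\psi\chi$ is
theirs. In Section~\ref{sec:products} we combine an integrality
argument with the Cauchy--Schwarz inequality to obtain the threshold
$e^2-e$ for every group. This removes the need to discuss simple
groups.

A character that dominates all the others is of the type studied in
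\cite{Gagola}. It determines a normal $p$-subgroup $N$ with
$d=e(|N|-1)$, and the second step is to prove Lewis's inequality
$|N|\leq e$. Our tool is the number of square roots of an element of
$N$. Counting these shows that, if $1<e<|N|$, then $\bC_G(N)$ is an
abelian subgroup too large to exist. This is carried out in
Sections~\ref{sec:gagola}--\ref{sec:even}. The preparatory
Lemmas~\ref{lem:structure} and~\ref{lem:squares} are known, and we
include their short proofs.

Beyond basic group theory and character theory, we quote two results:
the Frobenius--Schur theorem, stated in Section~\ref{sec:gagola}, and a
standard consequence of Baer's theorem, stated in
Section~\ref{sec:even}.

\section{Products of characters}\label{sec:products}

Throughout this section and the next three, $\chi$ is a non-principal
irreducible character of $G$ of degree $d$, and $|G|=d(d+e)$. We put
$X:=\Irr(G)\setminus\{\chi\}$, so that
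\begin{equation}\label{eq:de}
1_G\in X\qquad\text{and}\qquad\sum_{\psi\in X}\psi(1)^2=de.
\end{equation}
In particular $e\geq1$. The first step of the proof is the following
dichotomy.

\begin{theorem}\label{thm:dichotomy}
Either $\chi$ dominates every $\psi\in X$, or $d<e^2-e$.
\end{theorem}

\begin{proof}
For $\psi\in X$, set
\[
\delta_\psi:=\psi(1)-[\chi,\psi\chi].
\]
As $\psi\chi$ has degree $\psi(1)d$, the integer $\delta_\psi$ is
nonnegative, and it is zero exactly when $\chi$ dominates $\psi$.
Assume that some $\delta_\psi$ is positive. We will decompose two
products, using the identities
$[\chi,\psi\chi]=[\chi\overline{\chi},\psi]
=[\overline{\psi}\chi,\chi]$.

First, decomposing $\chi\overline{\chi}$ and taking degrees gives
\[
d^2=[\chi\overline{\chi},\chi]\,d
+\sum_{\psi\in X}(\psi(1)-\delta_\psi)\psi(1).
\]
By \eqref{eq:de}, it follows that
\begin{equation}\label{eq:first}
\sum_{\psi\in X}\delta_\psi\psi(1)=kd
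\end{equation}
for an integer $k$, and $k\geq1$ by our assumption.

Next, fix $\psi\in X$. The constituents of $\overline{\psi}\chi$ other
than $\chi$ have total degree $\delta_\psi d$, and
$[\overline{\psi}\chi,\varphi]=[\chi,\psi\varphi]$. Comparing degrees
shows that $[\chi,\psi\varphi]\leq\psi(1)\varphi(1)/d$ for all
$\varphi\in X$. This is strict for $\varphi=1_G$, since
$[\chi,\psi]=0$. Hence
\[
\delta_\psi d=\sum_{\varphi\in X}[\chi,\psi\varphi]\varphi(1)
<\frac{\psi(1)}{d}\sum_{\varphi\in X}\varphi(1)^2=e\psi(1).
\]
Multiply by $\delta_\psi$ and sum over $X$. Since some $\delta_\psi$
is positive, \eqref{eq:first} yields $\sum\delta_\psi^2<ek$. Both
sides are integers, and so
\begin{equation}\label{eq:second}
\sum_{\psi\in X}\delta_\psi^2\leq ek-1.
\end{equation}

Finally, $\delta_{1_G}=0$, so we may apply the Cauchy--Schwarz
inequality to \eqref{eq:first} with the sum taken over
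$X\setminus\{1_G\}$. By \eqref{eq:de} and \eqref{eq:second}, this
gives $k^2d^2\leq(de-1)(ek-1)$. Therefore $ek-1>0$ and
\[
d<\frac{e(ek-1)}{k^2}.
\]
For $e=1$ the right-hand side is less than $1$, so we must have
$e\geq2$. Then
\[
k^2(e-1)-(ek-1)=(k-1)\bigl(k(e-1)-1\bigr)\geq0,
\]
and we conclude that $d<e(e-1)$.
\end{proof}

\section{Gagola characters}\label{sec:gagola}

From here until the end of the proof of Theorem~\ref{thm:even}, we
assume that $\chi$ dominates every $\psi\in X$. Define
\[
N:=\bigcap_{\psi\in X}\ker\psi,\qquad q:=|N|,\qquad K:=\bC_G(N).
\]
Our goal is to show that $q\leq e$ whenever $e>1$. We begin with the
basic structure of $G$, which goes back to \cite{Gagola}; see also
\cite[\S4]{DJ} and \cite[\S2]{Lewis}. As usual, $m_p$ denotes the
$p$-part of a positive integer $m$.

\begin{lemma}\label{lem:structure}
The following hold.
\begin{enumerate}[\upshape(i)]
\item $\chi$ is $0$ outside $N$ and is $-e$ on $N\setminus\{1\}$.
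Also $q>1$, $d=e(q-1)$, and $|G|=e^2q(q-1)$.
\item $N\setminus\{1\}$ is a conjugacy class of $G$, and every
$g\in G\setminus N$ is conjugate to all elements of $gN$.
\item $N$ is an elementary abelian $p$-group for some prime $p$, and
$\bC_G(z)$ is a $p$-group for $1\neq z\in N$. In particular, $K$ is a
$p$-group containing $N$, and $e$ is a power of $p$.
\item For $g\in G\setminus N$, the subgroup
$D(g):=\{y\in G\mid g^y\in gN\}$ has order $q|\bC_G(g)|$, and
$|\bC_G(g)|_p\leq e^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\chi(g)\neq0$, then domination gives $\psi(g)=\psi(1)$ for all
$\psi\in X$, so $g\in N$. At $1\neq z\in N$ the regular character has
the value $0=d\chi(z)+de$, so $\chi(z)=-e$. Now $[\chi,1_G]=0$ reads
$d-(q-1)e=0$, and the remaining assertions follow.

(ii) By (i) and the definition of $N$, every irreducible character is
constant on $N\setminus\{1\}$ and on each coset $gN\neq N$.

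(iii) The non-identity elements of $N$ all have the same order, which
must be a prime $p$. Then $\bZ(N)$ is a nontrivial normal subgroup of
$G$, and so equals $N$ by (ii). Suppose that $y\in\bC_G(z)$ has prime
order $r\neq p$. Then $y\notin N$, so $y$ is conjugate to $yz$, which
has order $pr$. This is impossible. Hence $\bC_G(z)$ is a $p$-group,
and its order is $|G|/(q-1)=e^2q$.

(iv) The subgroup $D(g)$ is the preimage of $\bC_{G/N}(gN)$. By (ii)
it acts transitively on $gN$, and the stabilizer of $g$ is $\bC_G(g)$.
Thus $|D(g)|=q|\bC_G(g)|$, and this number divides $|G|$, whose
$p$-part is $e^2q$.
\end{proof}

Both of the cases below will end with the next observation.

\begin{lemma}\label{lem:abelian}
If $e>1$ and $K$ is abelian of order at least $eq$, then $q\leq e$.
\end{lemma}

\begin{proof}
Since $|K|>q$, there is some $g\in K\setminus N$. It is centralized by
the $p$-group $K$, so Lemma~\ref{lem:structure}(iv) gives
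$eq\leq|K|\leq e^2$.
\end{proof}

Let $\vartheta(g)$ be the number of $x\in G$ with $x^2=g$. The
Frobenius--Schur theorem \cite[Chapter~4]{Isaacs1} says that
\[
\vartheta=\sum_{\psi\in\Irr(G)}\nu(\psi)\psi,
\]
where $\nu(\psi)=\pm1$ if $\psi$ is real-valued and $\nu(\psi)=0$
otherwise.

\begin{lemma}\label{lem:count}
If $1\neq z\in N$, then $\vartheta(1)-\vartheta(z)=\pm eq$.
\end{lemma}

\begin{proof}
Each $\psi\in X$ has the same value at $1$ and at $z$. By
Lemma~\ref{lem:structure}(i), $\chi$ is real-valued and
$\chi(1)-\chi(z)=d+e=eq$.
\end{proof}

\section{The case $p$ odd}\label{sec:odd}

When $p$ is odd, the involutions of $G$ invert $N$, a fact that is
also exploited in \cite[\S5]{Lewis}. Lemma~\ref{lem:count} tells us
exactly how many involutions there are.

\begin{theorem}\label{thm:odd}
If $p$ is odd and $e>1$, then $q\leq e$.
\end{theorem}

\begin{proof}
Suppose that $e<q$. Let $1\neq z\in N$. Every square root of $z$ lies
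in $\bC_G(z)$, a group of odd order, and so $\vartheta(z)=1$. Since
$\vartheta(1)>0$, Lemma~\ref{lem:count} gives $\vartheta(1)=1+eq$.
That is, $G$ has exactly $eq$ involutions.

Let $t$ be any involution. We have $\bC_N(t)=1$ by
Lemma~\ref{lem:structure}(iii). For $n\in N$ the element $nn^t$ is
fixed by $t$, so $t$ inverts $N$. This has two consequences. First,
$tN$ consists of involutions, so the involutions of $G$ fill exactly
$e$ cosets of $N$. Second, all involutions act on $N$ in the same way,
so they lie in one coset of $K$, and $|K|\geq eq$.

We claim that $\bC_K(t)=1$. Otherwise $t$ centralizes some
$g\in K\setminus N$. The $q$ elements of $gN$ are conjugate to $g$, so
each of them is centralized by an involution. As $e<q$, there are
distinct $g_1,g_2\in gN$ that are centralized, respectively, by
involutions $t_1,t_2$ with $t_1N=t_2N$. Since $g_2\in K$ commutes with
$N$, it commutes with $t_1$ as well. Then $t_1$ centralizes the
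non-identity element $g_1^{-1}g_2$ of $N$, which is impossible. This
proves the claim.

By the claim, the map $x\mapsto x^{-1}x^t$ from $K$ to itself is
injective, and hence surjective. Its values are inverted by $t$. Thus
$t$ inverts $K$, and $K$ is abelian. Now Lemma~\ref{lem:abelian}
contradicts $e<q$.
\end{proof}

\section{The case $p=2$}\label{sec:even}

We first locate the elements whose squares lie in $N$. For this we
need the following consequence of Baer's theorem
\cite[Theorem~2.13]{IsaacsFGT}: \emph{an involution of a finite group
$H$ that lies outside $\bO_2(H)$ inverts an element of $H$ of odd
prime order.}

The next lemma and the ideas of its proof are from
\cite[Lemmas~6.2 and~6.3]{Lewis}. There the idea of part~(i) is
credited to \cite{Isaacs2}, and that of part~(ii) to \cite{LewisCam}.

\begin{lemma}\label{lem:squares}
Let $p=2$ and $x\in G$.
\begin{enumerate}[\upshape(i)]
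\item If $x^2\in N$, then $x\in K$.
\item If $e<q$ and $x\in K$, then $x^2\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $x^2\in N$ but $x\notin K$. The normal subgroup
$N\cap\bZ(\bO_2(G))$ is nontrivial and so equals $N$. Hence
$\bO_2(G)\leq K$, and $xN$ is an involution outside $\bO_2(G/N)$. It
therefore inverts an element $hN$ of odd prime order.

As $h$ is not a $2$-element, $\bC_N(h)=1$ by
Lemma~\ref{lem:structure}(iii). So the $N$-conjugates of $h^{-1}$ fill
the coset $h^{-1}N$, which contains $h^x$. It follows that some
$y\in xN$ inverts $h$, and then $y^2\in\bC_N(h)=1$. By
Lemma~\ref{lem:structure}(ii), every element of $yN$ is now an
involution. Thus $n^y=n^{-1}=n$ for all $n\in N$. This puts $y$, and
hence $x$, in $K$, a contradiction.

(ii) Suppose that $x\in K$ but $x^2\notin N$. If $y\in D(x)$, then
$x^y=xn$ with $n\in N$, and $(x^2)^y=x^2n^2=x^2$. Hence
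$D(x)\leq\bC_G(x^2)$. Since $N\leq\bC_G(x)$, the order
$|D(x)|=q|\bC_G(x)|$ is divisible by $q^2$. Applying
Lemma~\ref{lem:structure}(iv) to $x^2$, we get $q^2\leq e^2$, contrary
to hypothesis.
\end{proof}

We finish with a parity argument, similar in spirit to K.~Nyberg's
proof \cite{Nyberg} that a binary perfect nonlinear function has at
most half as many outputs as inputs.

\begin{theorem}\label{thm:even}
If $p=2$ and $e>1$, then $q\leq e$.
\end{theorem}

\begin{proof}
Suppose that $e<q$. By Lemma~\ref{lem:squares}, the square roots of
the elements of $N$ are precisely the elements of $K$. Squaring is
constant on each coset of $N$ in $K$, because $N$ is central in $K$
and has exponent $2$. We may therefore write $\vartheta(1)=aq$ and
$\vartheta(z)=bq$ for $1\neq z\in N$, with integers $a\geq1$ and
$b\geq0$. Here $b$ does not depend on $z$, by
Lemma~\ref{lem:structure}(ii). Lemma~\ref{lem:count} says that
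$a-b=\pm e$, and so
\[
|K:N|=a+(q-1)b=qb\pm e.
\]
Since $e<q$ are powers of $2$, the right-hand side is an odd multiple
of $e$. The left-hand side is a power of $2$, so $|K:N|=e$. Now
$a+(q-1)b=e<q$ and $a\geq1$ force $b=0$. Thus every element of $K$ has
square $1$, and $K$ is abelian of order $eq$. Again
Lemma~\ref{lem:abelian} contradicts $e<q$.
\end{proof}

The results stated in the introduction now follow.

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
If $d\geq e^2-e$, then $\chi$ dominates every $\psi\in X$ by
Theorem~\ref{thm:dichotomy}. Lemma~\ref{lem:structure} provides the
subgroup $N$, and $|N|\leq e$ by Theorems~\ref{thm:odd}
and~\ref{thm:even}. Both $|N|$ and $e$ are powers of $p$, so $|N|$
divides $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d=1$, then $d<e^2-e$ because $e>1$. If $d>1$, both alternatives of
Theorem~\ref{thm:precise} give $d\leq e^2-e$. In all cases
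\[
|G|=d(d+e)\leq(e^2-e)e^2=e^4-e^3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonabelian}]
It is enough to show that $d<e^2-e$. This is clear if $d=1$, for then
$e=|G|-1>1$. Let $d>1$, and let $M$ be a non-abelian minimal normal
subgroup. Suppose that $\chi$ dominates every $\psi\in X$. Then $N$ is
abelian, so $M\cap N=1$ and $M$ lies in the $p$-group $K$, which is
absurd. Hence Theorem~\ref{thm:dichotomy} gives $d<e^2-e$.
\end{proof}

\section{The case of equality}\label{sec:equality}

Theorem~\ref{thm:precise} also yields the description of the extremal
groups that was obtained in \cite[Theorem~7.2]{HLS}.

\begin{corollary}
Let $\chi\in\Irr(G)$ have degree $d$, and let $|G|=d(d+e)$ with $e>1$.
The equality $|G|=e^4-e^3$ holds exactly when $\chi$ vanishes outside
a normal subgroup $N$ of order $e$ whose non-identity elements form a
single class of $G$.
\end{corollary}

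\begin{proof}
The equality is equivalent to $d=e^2-e$. If it holds, then $d>1$, and
Theorem~\ref{thm:precise} provides $N$ with $e(|N|-1)=e(e-1)$.

Conversely, suppose that such a subgroup $N$ exists, and let $c$ be
the value of $\chi$ on $N\setminus\{1\}$. Since $|G|>e$, the character
$\chi$ has a zero and is non-principal. The orthogonality relations
give $d+(e-1)c=0$ and $d^2+(e-1)|c|^2=d(d+e)$. Eliminating $c$, we
obtain $d=e(e-1)$.
\end{proof}

Jensen and Lewis \cite{JL} have classified these groups when $e$ is a
prime and when $e\in\{4,9,25\}$. For $e=25$ their list contains
non-solvable groups.

\begin{thebibliography}{99}

\bibitem{Berkovich}
Y.~Berkovich, Groups with few characters of small degrees,
\emph{Israel J. Math.} \textbf{110} (1999), 325--332.

\bibitem{DJ}
C.~Durfee and S.~Jensen, A bound on the order of a group having a
large character degree, \emph{J. Algebra} \textbf{338} (2011),
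197--206.

\bibitem{Gagola}
S.\,M.~Gagola, Jr., Characters vanishing on all but two conjugacy
classes, \emph{Pacific J. Math.} \textbf{109} (1983), 363--385.

\bibitem{HLS}
N.\,N.~Hung, M.\,L.~Lewis, and A.\,A.~Schaeffer Fry, Finite groups
with an irreducible character of large degree, \emph{Manuscripta
Math.} \textbf{149} (2016), 523--546. Numbering as in
arXiv:1505.05138.

\bibitem{Isaacs1}
I.\,M.~Isaacs, \emph{Character theory of finite groups}, AMS Chelsea
Publishing, Providence, RI, 2006.

\bibitem{IsaacsFGT}
I.\,M.~Isaacs, \emph{Finite group theory}, Graduate Studies in
Mathematics~92, American Mathematical Society, Providence, RI, 2008.

\bibitem{Isaacs2}
I.\,M.~Isaacs, Bounding the order of a group with a large character
degree, \emph{J. Algebra} \textbf{348} (2011), 264--275.

\bibitem{JL}
S.~Jensen and M.\,L.~Lewis, Groups having a character of maximal
degree, arXiv:2511.13902.

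\bibitem{LMT}
M.~Larsen, G.~Malle, and P.\,H.~Tiep, The largest irreducible
representations of simple groups, \emph{Proc. Lond. Math. Soc.}
\textbf{106} (2013), 65--96.

\bibitem{LewisCam}
M.\,L.~Lewis, $p$-group Camina pairs, arXiv:1201.3875.

\bibitem{Lewis}
M.\,L.~Lewis, Bounding group orders by large character degrees: a
question of Snyder, \emph{J. Group Theory} \textbf{17} (2014),
1081--1116. Numbering as in arXiv:1206.4334.

\bibitem{Nyberg}
K.~Nyberg, Perfect nonlinear S-boxes, in \emph{Advances in
Cryptology---EUROCRYPT '91}, Lecture Notes in Comput. Sci.~547,
Springer, Berlin, 1991, 378--386.

\bibitem{Snyder}
N.~Snyder, Groups with a character of large degree, \emph{Proc. Amer.
Math. Soc.} \textbf{136} (2008), 1893--1903.

\end{thebibliography}

\end{document}
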